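# Quasi-dS and Casimir energy on arbitrary manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Álvarez-García, Basile, Chen and Vafa excluded controlled quasi-de Sitter regions in Casimir compactifications of M-theory on unwarped hyperbolic and Riemann-flat manifolds. We prove a slope inequality on every closed spin manifold, for any metric, warp factor and quantized fluxes. The two-derivative potential, together with the leading Casimir energy of the full supergravity multiplet, obeys $\|\nabla V\|\ge\lambda_d(V-\eta\,\mathcal E)$. Here $\lambda_d>2/\sqrt{d-2}$ is the sharp classical constant, $\mathcal E$ is the energy scale of the curvature and flux, and $\eta\to0$ in the controlled limit, uniformly in the topology. This excludes parametrically controlled quasi-dS on negative Einstein manifolds with bounded Weyl-to-Ricci ratio, on nilmanifolds, and on the entire moduli space of every flat manifold. We also obtain an obstruction for strongly warped hyperbolic compactifications, and lower the numerical control bound for hyperbolic seven-manifolds from 1571 to 12.3.

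## 1 Introduction

Smooth compactifications of classical eleven-dimensional supergravity have no de Sitter (dS) solutions [2]. On an internal space of dimension $n=11-d$, a positive potential has slope $\|\nabla V\|/V$ at least [3]

$$\lambda_d=\frac{2}{\sqrt{d-2}}\sqrt{\frac 9n}\,.\tag{1.1}$$

This exceeds the asymptotic value $2/\sqrt{d-2}$ of the trans-Planckian censorship conjecture (TCC) [4]. Casimir energy violates the energy condition behind these statements and can be computed. It has therefore been used to look for dS solutions on hyperbolic manifolds [5] and on Riemann-flat manifolds (RFMs) [6, 7].

Álvarez-García, Basile, Chen and Vafa [1] showed that, without warping, neither class has parametrically controlled dS critical points. Their method relies on trace formulae and lattice sums, so it does not reach general Einstein manifolds or warped metrics. Their slope bounds cover Riemann surfaces and a class of diagonal limits of RFMs, and they ask whether the latter bound holds uniformly. This leaves a broader question:

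<p align="center"><i>Does the classical slope bound survive Casimir energy on an arbitrary smooth geometry?</i></p>

We show that it does, up to an error that is negligible compared with the curvature and flux energies. The proof constructs one direction in field space. Let $r$ be the local curvature radius in Planck units. We stretch a cycle of length $r^s$ at rate $s$, and the uncollapsed directions at rate one. Three things then happen:

- The integrated curvature dilutes at least as fast as $r^{-2}$, by a Bochner inequality.
- The flux energy dilutes at least as fast, by flux quantization.
- Any Casimir energy large enough to matter dilutes at most this fast. Since it is negative, it cannot flatten the potential.

Scaling arguments of this kind are known for finitely many moduli [11, 12], and Appendix D.3 of [1] gives one for critical points of RFMs. The nilpotent structure of short loops comes from collapsing theory [13]. Bochner arguments for such structures go back to Rong [14], and weighted orbit volumes were used by Böhm and Lafuente [15]. Our contribution is to take the weights from the loop lengths and to show that this choice controls all three terms on any manifold.

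**Structure of the paper.** Section 2 defines the potential and states the result. Section 3 describes the geometry of short loops, and Section 4 completes the proof. Section 5 derives the no-go statements, and Section 6 lists what remains open. Appendix A contains the numerical bounds.

## 2 The potential and its slope

### 2.1 Setup

We set $\kappa_{11}=1$ and take $ds^2=e^{2A}ds_d^2+g$, where $g$ is a smooth metric on a closed spin manifold $M$ with $2\le n\le7$. We normalize $\int e^{(d-2)A}\mathrm{vol}_g=1$ and write $dv=e^{dA}\mathrm{vol}_g$.

There is an internal flux $G_4$ and, for $n=7$, a flux $G_7$. We use their quantization only on tori mapped into $M$. The periods of $G_4$ lie in a fixed discrete subgroup of $\mathbb R$. So does the Page flux $\int(G_7+\frac12C_3\wedge G_4)$ on a seven-torus on which $G_4=dC_3$.

**Control parameters.** Let $r>0$ be a 1-Lipschitz function on $M$ such that, for $0\le j\le20$,

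$$r^{j+2}|\nabla^j\mathrm{Riem}|+r^{j+1}\big(|\nabla^{j+1}A|+|\nabla^jG_4|+|\nabla^jG_7|\big)\le1 .\tag{2.1}$$

Every smooth configuration admits such a function. After smoothing, which changes $r$ by a bounded factor, we may assume $|\nabla^jr|\le Cr^{1-j}$. Define

$$\mathcal L=\min\big(\inf r,\ \text{length of the shortest geodesic loop}\big),\qquad \mathcal E=\int r^{-2}\,dv .\tag{2.2}$$

Parametric control means $\mathcal L\to\infty$. Loops may be arbitrarily short compared with $r$. Throughout, $c$ and $C$ denote small and large positive constants.

**The Casimir energy.** At leading order in the derivative expansion, the Casimir energy density is $-\rho$, where

$$\rho(z)=\frac{945}{64\pi^5}\sum_\gamma\frac{w(\gamma)}{\ell_\gamma^{11}} .\tag{2.3}$$

The sum runs over oriented geodesic loops based at $z$, with lengths $\ell_\gamma$, and is smoothly cut off at $\ell_\gamma\sim cr$. On an RFM it is the image sum of [6, 8].

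The weight $w$ is the supertrace of the holonomy of $\gamma$ over the 256 polarizations. The multiplet is $(\mathbf 8_v-\mathbf 8_s)\otimes(\mathbf 8_v-\mathbf 8_c)$ under $\mathrm{Spin}(8)$, and the holonomy lies in $\mathrm{Spin}(7)$. Hence

$$w=(1+\mathrm{tr}_{\mathbf 7}-\mathrm{tr}_{\mathbf 8})^2\ge0 .$$

We use only that $w$ is a smooth non-negative class function. The scalar proxy $w=1$ of [1] is therefore also covered.

**The potential.** We study $V=V_R+V_4+V_7+V_C$, with

$$V_R=-\frac12\int\big(R+d(d-1)|\nabla A|^2\big)dv,\qquad V_p=\frac14\int|G_p|^2dv,\qquad V_C=-\int\rho\,dv .\tag{2.4}$$

We vary it at fixed fluxes along

$$\delta g=2k,\qquad\delta A=-\frac{\mathrm{tr}\,k}{d-2},\qquad\|k\|^2=\int e^{(d-2)A}\Big(|k|^2+\frac{(\mathrm{tr}\,k)^2}{d-2}\Big)\mathrm{vol}_g .\tag{2.5}$$

These variations preserve $e^{(d-2)A}\mathrm{vol}_g$ pointwise, and $\|k\|$ is their kinetic norm. A maximally symmetric solution is stationary under all of them. When $A$ obeys its constraint, $\delta_kV$ is also the variation of the warped potential of Douglas [16]. We put $\|\nabla V\|=\sup_k|\delta_kV|/\|k\|$.

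### 2.2 The result

> **Theorem.** For every $\eta>0$ there is an $\mathcal L_0$, independent of $M$ and of the fields, with the following property. If $\mathcal L\ge\mathcal L_0$ and $V\ge0$, there is a deformation $k$ with $\|k\|\le1/\lambda_d$ and $|\nabla^jk|\le C(\eta)\,r^{-j}$ for $j\le6$, such that $-\delta_kV\ge V-\eta\mathcal E$. In particular,
> $$\|\nabla V\|\ge\lambda_d\,(V-\eta\,\mathcal E).\tag{2.6}$$

The constant $\lambda_d$ is sharp, since a fixed hyperbolic manifold without flux attains it as its radius grows. The deformation varies on the scale $r$. When $V\sim\mathcal E$, it therefore involves only modes with masses of order the Hubble rate or lower.

**Omitted terms.** The theorem concerns the functional (2.4). By effective field theory (EFT) power counting, higher-derivative terms have density $O(r^{-8})$, and curvature or flux corrections to (2.3) have density $O(\mathcal L^{-9}r^{-2})$. We take control to mean that the omitted terms, and their variations along slowly varying $k$, are $o(\mathcal E+|V_C|)$. They can then be absorbed into $\eta$. This power counting is an input, and we do not repeat the spectral analysis of [1].

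## 3 The geometry of short loops

We argue along sequences of configurations with $\mathcal L\to\infty$ and base points $y$, passing to subsequences freely. The sequences, base points and auxiliary scales are arbitrary. An estimate that holds in every such limit therefore holds uniformly for large $\mathcal L$.

Put $r_0=r(y)$. The *chart* at $y$ is the ball of radius $cr_0$ in $T_yM$, with all fields pulled back by the exponential map. By (2.1), the rescaled fields on it converge along with their first several derivatives.

Short loops act on the chart as local isometries without fixed points. For such a loop define

$$X_\gamma(z)=\exp_z^{-1}(\gamma z),\qquad\|X\|^2=|X|^2+r^2|\nabla X|^2,\qquad\|\gamma\|=\|X_\gamma\| .$$

Thus $\ell_\gamma=|X_\gamma|$, while $\|\gamma\|$ also measures the holonomy. An isometry is determined by its one-jet, so $\|\gamma\|$ changes by a bounded factor across the chart and $|\nabla^jX_\gamma|\le C\|\gamma\|r^{-j}$. Taylor expansion gives

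$$\begin{aligned}X_{\gamma\gamma'}&=X_\gamma+X_{\gamma'}+O(\|\gamma\|\|\gamma'\|/r),\\ X_{[\gamma,\gamma']}&=\pm[X_\gamma,X_{\gamma'}]+O\big(\|\gamma\|\|\gamma'\|(\|\gamma\|+\|\gamma'\|)/r^2\big).\end{aligned}\tag{3.1}$$

The images of a point are $\mathcal L$-separated, so at most $C(\tau/\mathcal L)^7$ loops have length below $\tau$. Hence

$$\sum_\gamma\ell_\gamma^{-9}\le C\mathcal L^{-9},\qquad\sum_{\ell_\gamma\ge\sqrt r}\ell_\gamma^{-11}\le C\mathcal L^{-7}r^{-2}.\tag{3.2}$$

### 3.1 Sorting loops by size

For a scale $\tau\ll r_0$, let $S(\tau)$ be the set of limits of $r_0X_\gamma/\tau$ on the rescaled chart. By (3.1), it is a closed additive group of Killing fields preserving $A$. Taking powers of loops shows that $\mathrm{span}\,S(\tau)\subset S(\tau')$ whenever $\tau\ll\tau'$.

Start with $\mathfrak g_0=0$. Let $\sigma_j$ be the least norm of a loop whose one-jet at $y$ makes an angle of at least $\pi/4$ with $\mathfrak g_{j-1}$. Every loop qualifies for $j=1$. If $\sigma_j\ll r_0$, set $\mathfrak g_j=\mathrm{span}\,S(\sigma_j)$, and otherwise stop. The dimensions increase, so the process ends with some $\mathfrak g$, and $\sigma_j\ll\sigma_{j+1}$.

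For $\sigma_j\ll\tau\ll\sigma_{j+1}$ we have $S(\tau)=\mathfrak g_j$. Indeed, a larger group containing $\mathfrak g_j$ would contain a non-zero element orthogonal to it, contradicting the definition of $\sigma_{j+1}$. The second line of (3.1) gives

$$[\mathfrak g_i,\mathfrak g_j]\subset\mathrm{span}\,S(\sigma_i\sigma_j/r_0)\subset\mathfrak g_{\min(i,j)-1},\tag{3.3}$$

so $\mathfrak g$ is a nilpotent Lie algebra.

Assign to level $j$ the *exponent* $\lim\log\sigma_j/\log r_0\in[0,1]$. Let $\mathfrak n_s$ be the largest $\mathfrak g_j$ with exponent at most $s$, and $\mathfrak n_{<s}$ the largest with exponent below $s$. Then

$$\mathfrak n_{<s}\subset S(\tau)\subset\mathfrak n_s\qquad\text{for }\tau=r_0^{\,s+o(1)},\ s<1.\tag{3.4}$$

### 3.2 Generic points

**The singular set is null.** Let $\Sigma$ be the closed set where some non-zero $X\in\mathfrak g$ vanishes. If $X(z)=0$, the flow of $X$ acts orthogonally on one-jets at $z$. Then $\mathrm{ad}_X$ is both skew and nilpotent on $\mathfrak g$, so $X$ is central.

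The matrices $\nabla X(z)$ of such fields are therefore commuting skew matrices that annihilate $\mathfrak g(z)$. Block-diagonalizing them shows that $X\mapsto\nabla_vX$ is injective for generic $v$, with image orthogonal to $\mathfrak g(z)$. The wedge product of a basis of $\mathfrak g$ thus vanishes at $z$ to order at most $n/2$. Its zero set $\Sigma$ lies in countably many hypersurfaces and has measure zero.

**Good points.** On $M$ define

$$b(z)=\min\Big\{c,\ \min_\gamma\max\big(\ell_\gamma/\|\gamma\|,\ \|\gamma\|/r\big)\Big\}.$$

It satisfies $|\nabla b|\le C/r$. Where $b\ge\delta$, every loop with $\|\gamma\|<\delta r$ has $\ell_\gamma\ge\delta\|\gamma\|$. In the limit, $|X|\ge\delta\|X\|$ at these points for all $X\in\mathfrak g$.

*The fraction of any chart on which $b<2\delta$ tends to zero uniformly as $\delta\to0$ and $\mathcal L\to\infty$.* To see this, suppose $b\to0$ along a sequence of points. Normalizing the minimizing loops produces a non-zero field of $\mathfrak g$ that vanishes at the limit point. So $b$ stays bounded below on compact sets disjoint from $\Sigma$, and these exhaust the volume.

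### 3.3 A Bochner inequality

At $z\notin\Sigma$, choose a basis $X_a$ of $\mathfrak g$ that is adapted to the levels and orthonormal at $z$. Complete it to an orthonormal frame. Give each frame vector the exponent $s_i$ of its level, with $s_i=1$ for vectors normal to $\mathfrak g(z)$. Set

$$h=\mathrm{diag}(s_i),\qquad t=\mathrm{tr}\,h,\qquad 1-h=\int_0^1P_s\,ds,$$

where $P_s$ is the projector onto $\mathfrak n_s(z)$. The number $t$ is constant on the chart. By (3.3), a structure constant $f_{ab}^c$ can be non-zero only if $c$ has lower level than both $a$ and $b$, and

$$s_c\le s_a+s_b-1.\tag{3.5}$$

Let $\omega_s$ be the wedge product of a fixed basis of $\mathfrak n_s$, and put $u=\int_0^1\log|\omega_s|\,ds$. Define

$$\mathcal R=\mathrm{Ric}-d\,(\nabla^2A+dA\otimes dA),\qquad\Delta_A=\Delta+d\,\nabla A\cdot\nabla .$$

The tensor $\mathcal R$ is the internal part of the eleven-dimensional Ricci tensor. We claim that

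$$\Delta_Au+\langle\mathcal R,1-h\rangle\ge0.\tag{3.6}$$

Since $\mathfrak n_s$ preserves $A$, we have $\mathrm{tr}(P_s\nabla^2A)=\nabla A\cdot\nabla\log|\omega_s|$ and $P_s\nabla A=0$. The warp factor therefore drops out of (3.6). With $\Gamma_{ab}=\langle X_a,X_b\rangle$, Bochner's formula for Killing fields gives

$$\Delta\log|\omega_s|+\mathrm{tr}(P_s\mathrm{Ric})=\sum_a|\nabla X_a|^2-\frac12\sum_{a,b}|\nabla\Gamma_{ab}|^2,$$

with sums over $\mathfrak n_s$. We split the right side according to the orbit of $\mathfrak n_s$, using

$$2\langle\nabla_{X_a}X_b,X_c\rangle=f_{ab}^c+f_{ac}^b+f_{bc}^a,\qquad X_a\Gamma_{bc}=f_{ab}^c+f_{ac}^b .$$

- *Mixed components.* For $e$ normal to the orbit, $\langle\nabla_eX_a,X_b\rangle$ is symmetric in $a,b$, because brackets are tangent. These components cancel the normal derivatives of $\Gamma$.
- *Tangential components.* Each $f_{ab}^c$ with $a<b$ and $X_a,X_b\in\mathfrak n_s$ contributes $(\frac32-2)(f_{ab}^c)^2$.
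- *Normal components.* These are squares. They include $\frac12(f_{ab}^c)^2$ whenever $X_c\in\mathfrak n_s$ and $X_a,X_b\notin\mathfrak n_s$.

The negative term occurs for a range of $s$ of length $1-\max(s_a,s_b)$. The positive one occurs for a range of length $\min(s_a,s_b)-s_c$. So the left side of (3.6) is at least

$$\frac12\sum_{a<b,\,c}(s_a+s_b-s_c-1)(f_{ab}^c)^2,$$

which is non-negative by (3.5).

By continuity, (3.6) holds wherever $u$ is finite. Elsewhere $u\to-\infty$. Replacing $u$ by $\max(u,-K)$ and letting $K\to\infty$ shows that (3.6) holds on the whole chart in the sense of distributions.

## 4 A steep direction on any manifold

### 4.1 Construction

We need a smooth tensor on $M$ that approaches $h$ in every limit chart. Fix $0<\zeta\ll\delta\ll1$ and put $\|X\|_\zeta^2=|X|^2+\zeta^2r^2|\nabla X|^2$. Let $\vartheta$ be a smooth decreasing bump function supported in $[0,1]$. Including the trivial loop in the sums, define

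$$\Theta_\tau=\sum_\gamma\vartheta\big(\|X_\gamma\|_\zeta^2/\tau^2\big),\qquad\Pi=-\int_0^1\frac{ds}{\Theta_\tau}\sum_\gamma2\vartheta'\big(\|X_\gamma\|_\zeta^2/\tau^2\big)\frac{X_\gamma\otimes X_\gamma}{\tau^2},$$

$$Z=-\int_0^1\nabla\log\Theta_\tau\,ds,\qquad T=n-\int_0^1\tau\partial_\tau\log\Theta_\tau\,ds .$$

The integrands are evaluated at $\tau=c\zeta r^s$ after differentiating.

By (3.1) and packing in the space of one-jets, doubling $\tau$ multiplies the number of loops of norm below $\tau$ by a bounded factor. Hence the integrands and their derivatives are bounded on the scale $r$, uniformly in $s$.

Suppose $s$ is not one of the finitely many exponents. The normalized counting measure of the fields $r_0X_\gamma/\tau$ then converges to a measure on $\mathfrak n_s$. This measure is translation invariant by (3.1), so it is Lebesgue measure. The sums become integrals, and

$$T\to t,\qquad Z\to\nabla u_\zeta,\qquad\Pi\to\int_0^1\sum_aY_a\otimes Y_a\,ds.\tag{4.1}$$

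Here $Y_a$ is a basis of $\mathfrak n_s$ orthonormal for $\|\cdot\|_\zeta$ at the point considered. The function $u_\zeta$ is $u$ with the Gram determinants computed in that norm. In the limit, $0\le\Pi\le1$ and $u\le u_\zeta\le u_1$ everywhere. Where $b\ge\delta$,

$$\Pi=1-h+O(\zeta^2/\delta^2),\qquad u_\zeta=u+O(\zeta^2/\delta^2).$$

Let $\chi$ be a smooth cutoff, varying on the scale $\delta r$, that vanishes where $b\le\delta$ and equals one where $b\ge2\delta$. The deformation is

$$k=\chi\,a\,(1-\Pi),\qquad a\Big(2+\frac{2T}{d-2}\Big)=1.\tag{4.2}$$

From now on, $\varepsilon$ denotes any quantity that can be made arbitrarily small by choosing first $\delta$, then $\zeta$, then $\mathcal L$. Since $|h|^2\le t\le n$ and $d-2+n=9$,

$$|k|^2+\frac{(\mathrm{tr}\,k)^2}{d-2}\le\frac{t(d-2)}{4(d-2+t)}+\varepsilon\le\frac1{\lambda_d^2}+\varepsilon.\tag{4.3}$$

**From charts to $M$.** For $\varrho=cr$ or $\varrho=r/\log r$, and any function $F$, we can write

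$$\int_MF\,dv=\int_M\frac{\mathrm{vol}_g(y)}{\varrho(y)^n}\int_{B_\varrho(y)}\varphi_yF\,dv.\tag{4.4}$$

The ball lies in the chart at $y$, and $\varphi_y\ge0$ is a bump function varying on the scale $\varrho$. To obtain (4.4), start with radial bumps and exchange the integrals. This produces $\int WF\,dv$, where $W$ is slowly varying and bounded above and below. Then divide the bumps by $W$.

It therefore suffices to prove inequalities in charts. In particular, the region $b<2\delta$ contributes at most $\varepsilon\mathcal E$ to $\mathcal E$.

### 4.2 Curvature

For flat external slices, the external Ricci eigenvalue is $\mathcal R_e=-\Delta_AA$. The eleven-dimensional scalar curvature is $\mathcal S=\mathrm{tr}\,\mathcal R+d\,\mathcal R_e$, and $V_R=-\frac12\int\mathcal S\,dv$. The Einstein–Hilbert variation along (2.5) is

$$\delta_kV_R=\int\Big[\langle\mathcal R,k\rangle+\frac{\mathrm{tr}\,k}{d-2}\,\mathrm{tr}\,\mathcal R\Big]dv .$$

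The integrand is $O(r^{-2})$, so removing $\chi$ costs at most $\varepsilon\mathcal E$. Inserting (4.2) and using $\int\mathcal R_e\,dv=0$, we obtain

$$-\delta_kV_R\ge V_R+\int a\langle\mathcal R,\Pi\rangle\,dv-\varepsilon\mathcal E .$$

We now show that

$$\int a\langle\mathcal R,\Pi\rangle\,dv\ge-\varepsilon\mathcal E.\tag{4.5}$$

Add the total derivative $e^{-dA}\mathrm{div}(e^{dA}aZ)$ to the integrand and apply (4.4) with $\varrho=cr$. In a limit chart, $a$ is constant. By (3.6) and (4.1),

$$\int\varphi\,\big(\langle\mathcal R,\Pi\rangle+\Delta_Au_\zeta\big)dv\ge\int(u_\zeta-u)\,\Delta_A\varphi\,dv-\varepsilon .$$

It remains to show that $u_\zeta-u$ is small in $L^1$, uniformly over all limit charts. It is small where $b\ge\delta$. Everywhere it lies between $0$ and $u_1-u$.

By (3.6), $\Delta_A(u_1-u)\le C$. By Section 3.2, $u_1-u\le C$ at some point of the ball. The weak Harnack inequality [17, Theorem 8.18] bounds the $L^p$ norm of a non-negative supersolution by its infimum and its source, for $p<n/(n-2)$. Thus $\|u_1-u\|_{L^{7/6}}\le C$, and Hölder's inequality controls the small set $b<\delta$. This proves (4.5), and hence

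$$-\delta_kV_R\ge V_R-\varepsilon\mathcal E.\tag{4.6}$$

### 4.3 Flux

In the frame of Section 3.3, *a component $G_I$ of the rescaled flux $r_0G_p$ vanishes in the limit unless $\sum_{i\in I}s_i\ge1$.*

Suppose the sum is below one. Choose $\tau_i=r_0^{s_i+\epsilon}$ with $\prod_{i\in I}\tau_i\ll r_0$. By (3.4), there are loops $\gamma_i$ such that $X_{\gamma_i}/\tau_i$ tends to the $i$-th frame vector. Their commutators have length at most $C\tau_i\tau_j/r_0<\mathcal L$, so the loops commute.

Put $\gamma^\theta z=\exp_z(\theta X_\gamma)$. The map

$$(\theta_1,\dots,\theta_p)\mapsto\gamma_1^{\theta_1}\cdots\gamma_p^{\theta_p}z,\qquad\theta_i\in[0,1],$$

descends to a torus in $M$. Its tangent vectors are $\tau_i$ times the frame vectors, up to relative errors $o(1)$. For $p=4$, its period is

$$\frac{\prod_i\tau_i}{r_0}\,\big(G_I+o(1)\big).$$

This tends to zero, so by quantization it vanishes exactly. Hence $G_I=0$.

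For $p=7$, the same argument makes $G_4$ exact on the torus. The torus is uniformly bi-Lipschitz to a flat rectangular one, so $G_4$ has a primitive of root-mean-square size at most $C\max_i\tau_i/r_0$. The term $C_3\wedge G_4$ is then $o(1/r_0)$ on average. Quantization of the Page flux gives $G_I=0$ as before.

Where $\chi=1$, the energy of the component $I$ decays at the rate

$$a\Big(2\sum_{i\in I}s_i+\frac{2t}{d-2}\Big),\tag{4.7}$$

up to $\varepsilon$. This is at least one for every surviving component. The flux density is $O(r^{-2})$ on the remaining region, so

$$-\delta_kV_p\ge V_p-\varepsilon\mathcal E.\tag{4.8}$$

### 4.4 Casimir energy

Under $k$, a loop length changes by $\ell_\gamma\,[k(\hat X_\gamma,\hat X_\gamma)+O(\ell_\gamma/r)]$, where $\hat X_\gamma=X_\gamma/\ell_\gamma$. The conjugacy class of its holonomy changes by $O(\ell_\gamma/r)$. Since $w$ is smooth and non-negative, $|\delta w|\le C\sqrt w\,\ell_\gamma/r$. The Cauchy–Schwarz inequality and (3.2) give

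$$\delta_k\rho=-\frac{945}{64\pi^5}\sum_\gamma\frac{11\,w\,k(\hat X_\gamma,\hat X_\gamma)}{\ell_\gamma^{11}}+o(\rho+r^{-2}).\tag{4.9}$$

Loops longer than $\sqrt r$ can be dropped, again by (3.2).

We apply (4.4) with $\varrho=r/\log r$. On such a ball, the metric is Euclidean and $k$ and $A$ are constant, up to $o(1)$. We need only consider balls that meet the support of $\chi$, so $b\ge\delta/2$ on $B_{3\varrho}$. Identifying $\mathfrak n_s$ with its value at the centre, we will prove

$$\int\varphi\sum_\gamma\frac{11\,w\,h(\hat X_\gamma,\hat X_\gamma)}{\ell_\gamma^{11}}\le2\int\varphi\sum_\gamma\frac{w}{\ell_\gamma^{11}}+o(1)\int_{B_{2\varrho}}(\rho+r^{-2}).\tag{4.10}$$

**Holonomy classes.** Take two loops of length $o(r_0)$ whose rotation parts differ by less than $\delta/4$. Their quotient $\beta$ has $\|\beta\|<\delta r/2$, and therefore

$$\|\beta\|\le2\ell_\beta/\delta=o(r_0).\tag{4.11}$$

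So the two rotations have the same limit. The limiting holonomies thus form a finite subgroup of $\mathrm{Spin}(n)$, and we sort loops by their limit $Q$. Conjugation preserves the levels of Section 3.1, so $Q$ commutes with $h$.

Let $m$ be the order of $Q$. Applying (4.11) to $\gamma^m$ shows that the holonomy of $\gamma$ lies within $C\ell_\gamma/r$ of a conjugate of $Q$. If $w(Q)=0$, then $w(\gamma)\le C\ell_\gamma^2/r^2$, and the class is negligible by (3.2). Otherwise $w(\gamma)=w(Q)(1+o(1))$. It is enough to treat one such class with unit weight.

Decompose the sum into shells by writing

$$|x|^{-11}=\int F_\tau(x)\frac{d\tau}\tau,\qquad F_\tau(x)=\psi(|x|/\tau)\,|x|^{-11},$$

with $\psi\ge0$ supported in $[1,2]$. For $s=\log\tau/\log r_0$, define

$$\rho_\tau=\int\varphi\sum_{\gamma\in Q}F_\tau(X_\gamma),\qquad U=\mathfrak n_{<s}+\mathrm{Im}(Q-1),\qquad e(s)=11s+\mathrm{tr}_U(h-s).$$

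The function $e$ is continuous and bounded. We show that it is both the decay rate of the shell and a bound on its energy.

**The decay rate of a shell.** Consider the distribution of $x=X_\gamma(z)/\tau$, summed over $\gamma\in Q$ and integrated over $z$ with weight $\varphi$. Normalize it by $N_\tau$, the integral over $B_{2\varrho}$ of the number of loops in $Q$ of length at most $3\tau$. Its limit on $|x|<3$ has two properties.

First, it is locally invariant under translations by $U$. Composing $\gamma$ with the square of a loop from (3.4) shifts $x$ by any chosen vector of $\mathfrak n_{<s}$, without changing the spin class. Moving $z$ by $\tau v$ shifts $x$ by $(Q-1)v$, and changes $\varphi$ by $o(1)$.

Second, it is supported in $\mathfrak n_s+\mathrm{Im}(Q-1)$. Indeed, $X_{\gamma^m}/\tau$ tends to $m$ times the $Q$-invariant part of $x$. It lies in $\mathfrak n_s$ by (4.11) and (3.4).

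The vector field $(h-s)x$ is therefore tangent to $U$ on the support, and its divergence along $U$ is $\mathrm{tr}_U(h-s)$. Integrate by parts along $U$, and use $-x\cdot\nabla F_\tau=(11+\tau\partial_\tau)F_\tau$. This yields

$$-\int\varphi\sum_{\gamma\in Q}(hX_\gamma)\cdot\nabla F_\tau(X_\gamma)=e(s)\rho_\tau+s\,\tau\partial_\tau\rho_\tau+o(\tau^{-11}N_\tau).\tag{4.12}$$

Now integrate over $d\tau/\tau$. The left side becomes the left side of (4.10). After an integration by parts in $\tau$, the second term on the right is suppressed by $1/\log r_0$. The last term integrates to $o(1)\int_{B_{2\varrho}}\rho$, because $w(Q)>0$. Thus the shell decays at the rate $e(s)$.

**The energy of a shell.** We claim that

$$\rho_\tau\le r_0^{-e(s)+o(1)}\,\mathrm{vol}(B_\varrho).\tag{4.13}$$

By (4.11), the number of loops in $Q$ of length at most $2\tau$ at one point is bounded by $C\Theta_{C\tau}$. The logarithmic derivative of $\Theta$ tends to $\dim\mathfrak n_{s'}$ at the scale $r_0^{s'}$, and no loop is shorter than the Planck length. So this number is at most

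$$r_0^{\,\sum_{s_i<s}(s-s_i)+o(1)}.\tag{4.14}$$

Next we bound the set $E(\sigma)$ of points that have a loop in $Q$ of length at most $\sigma$. Let $\sigma=r_0^{s'}$, with $s'$ away from the exponents and from one. Fix a large number $K$. Take points $z_0,z\in E(\sigma)$ at distance at most $K\sigma$, with loops $\gamma_0,\gamma$. By (4.11) and (3.4),

$$X_\gamma(z)-X_{\gamma_0}(z_0)-(Q-1)(z-z_0)\in\mathfrak n_{s'}+o(\sigma).$$

Let $m(s')$ be the rank of $Q-1$ on $\mathfrak n_{s'}^\perp$. Then $z-z_0$ lies within $C\sigma$ of a subspace of codimension $m(s')$. Thus $E(\sigma)$ fills a fraction at most $CK^{-m(s')}$ of $B_{K\sigma}(z_0)$.

On the other hand, $B_{K\sigma/2}(z_0)\subset E(2K\sigma)$, since loop lengths are 2-Lipschitz. Covering $E(\sigma)$ by balls around a maximal $K\sigma$-separated subset gives

$$\mathrm{vol}\,E(\sigma)\le CK^{-m(s')}\,\mathrm{vol}\,E(2K\sigma),$$

with the ambient ball enlarged by $K\sigma$ on the right.

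Iterate this from $2\tau$ up to $r_0^{1-\epsilon}$, skipping $\epsilon$-neighbourhoods of the exponents. The total enlargement is $o(\varrho)$, and the constants cost a factor $r_0^{O(1/\log K)}$. Letting $K\to\infty$ and $\epsilon\to0$, we find that $E(2\tau)$ fills a fraction at most

$$r_0^{-\int_s^1m(s')\,ds'+o(1)}.\tag{4.15}$$

Since $Q$ commutes with $h$, the exponents in (4.14) and (4.15) add up to $-\mathrm{tr}_U(h-s)$. Multiplying by $\tau^{-11}$ proves (4.13).

**Putting things together.** Fix $\epsilon>0$. By (4.13), the shells with $e(s)>2+\epsilon$ have total mean density at most $Cr_0^{-2-\epsilon/2}\log r_0$, which is $o(r_0^{-2})$. All other shells decay at a rate of at most $2+\epsilon$. This proves (4.10).

The condition $V\ge0$ implies $|V_C|\le C\mathcal E$. Including the variation $-2\,\mathrm{tr}\,k/(d-2)$ of the measure $dv$, we get from (4.2), (4.9) and (4.10)

$$-\delta_kV_C\ge-\int\chi\rho\,dv-\varepsilon\mathcal E\ge V_C-\varepsilon\mathcal E.\tag{4.16}$$

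Adding (4.6), (4.8) and (4.16) gives $-\delta_kV\ge V-\varepsilon\mathcal E$. Rescaling $k$ by a factor $1-\varepsilon$ removes the error in (4.3), and the theorem follows. ∎

## 5 Consequences for quasi-dS

### 5.1 Slopes in the controlled region

The theorem bounds the slope directly when $V$ is comparable to $\mathcal E$. The overall volume direction $k=g$ handles smaller $V$. The four terms of (2.4) scale with known powers, which gives

$$-\delta_gV=\Big(11+\frac{2n}{d-2}\Big)V-3\,(3V_R+V_4-V_7)+o(\mathcal E).\tag{5.1}$$

Consider any family with $\mathcal L\to\infty$ and $V\ge0$ that satisfies, for a fixed $\Lambda$,

$$\mathcal E\le\Lambda\max\big(V,\ |3V_R+V_4-V_7|\big).\tag{5.2}$$

Wherever $\|\nabla V\|\le\lambda_dV$, equations (5.1) and (5.2) force $\mathcal E\le C\Lambda V$. The theorem then gives

$$\|\nabla V\|\ge(\lambda_d-o(1))\,V.\tag{5.3}$$

Such a family eventually contains no dS critical point and no point with slope below the TCC value. We now check (5.2) for unwarped geometries with harmonic $G_4$ and no $G_7$.

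**Curved manifolds.** Suppose that $R=-r_M^{-2}$ is constant, and that the curvature and its derivatives are bounded on the scale $r_M$ by fixed constants. This covers:

- negative Einstein manifolds with bounded $|\mathrm{Riem}|/|R|$, by elliptic regularity;
- non-flat locally symmetric spaces of non-positive curvature, including products with tori;
- non-flat nilmanifolds and their smooth finite quotients, with any left-invariant metric. Here $R=-\frac14\sum(f_{ab}^c)^2$, and all curvature derivatives are polynomials in the structure constants.

Elliptic estimates for $G_4$ in charts allow a choice of $r$ for which $r^{-2}$ is at most $C$ times the local average of $r_M^{-2}+|G_4|^2$. Hence $\mathcal E\le C(V_R+V_4)$, and (5.3) holds. No assumption on the volume, the topology or the distribution of short loops is needed.

**Riemann-flat manifolds.** Take $r^{-1}=|G_4|$, so that $\mathcal E=4V_4$. Non-trivial holonomies have bounded order, so only translations enter $\Theta_\tau$. It follows that $\chi=1$ and that $k$ is parallel, so $k$ is an ordinary modulus.

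The bound (5.3) therefore holds within the moduli space of every spin RFM, for all shapes and flux numbers. This answers the question at the end of Section 7.2 of [1]. Our constant is slightly below the one found there for diagonal limits, and still above the TCC value.

**Seven-form flux.** A cancellation against $V_7$ can violate (5.2). It does not help if $A=0$ and $\mathrm{Ric}\le-g/(\Lambda r^2)$. In that case (4.5) forces $t\ge7-\varepsilon$, except on a fraction $\varepsilon$ of $\mathcal E$. The rate (4.7) for $G_7$ is then close to $7/3$, so

$$-\delta_kV\ge V+V_7-\varepsilon\mathcal E .$$

A slope below $\lambda_4$ by a fixed amount would make both $V$ and $V_7$ negligible compared with $\mathcal E$. By (5.1), $V_R$ would then be negligible too, contradicting $V_R\ge c\,\mathcal E/\Lambda$.

### 5.2 Strongly warped hyperbolic manifolds

In the proposal of [5], warp gradients are tuned to cancel most of $V_R$, so (5.2) need not hold. This case needs a separate argument.

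Take $d=4$ and $g=e^{2B}g_0$, with $A$ and $B$ arbitrary. Let $g_0$ be $\Lambda$-bi-Lipschitz to a hyperbolic metric of unit radius, with scalar curvature $R_0\le-1/\Lambda$. Let $\ell(z)$ be the length of the shortest hyperbolic loop at $z$.

Denote by $\mathcal T$ the internal trace of the trace-reversed stress tensor of all quantum and higher-derivative effects. The internal trace of Einstein's equations is

$$\mathrm{tr}\,\mathcal R=\tfrac56|G_4|^2+\tfrac76|G_7|^2+\mathcal T\ge\mathcal T .$$

With $\Phi=4A+12B$ and derivatives taken with respect to $g_0$,

$$e^{2B}\,\mathrm{tr}\,\mathcal R=R_0-\Delta\Phi-\tfrac5{24}|\nabla\Phi|^2-\tfrac23|\nabla A|^2 .$$

Multiply by $f^2$, integrate by parts and complete the square. For every Lipschitz function $f$,

$$\int f^2e^{2B}\,\mathcal T\,\mathrm{vol}_{g_0}\le\int\big(R_0f^2+\tfrac{24}5|\nabla f|^2\big)\mathrm{vol}_{g_0}.\tag{5.4}$$

Let $f$ rise linearly from zero at $\ell=\delta$ to one at $\ell=2\delta$. By the volume estimate (A.1) below, $\int|\nabla f|^2\le C(\Lambda)\,\delta^4\int f^2$ for small $\delta$. For a suitable $\delta(\Lambda)$, every solution therefore has a point where

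$$\ell\ge\delta(\Lambda)\qquad\text{and}\qquad\mathcal T\le-\frac{e^{-2B}}{2\Lambda}.\tag{5.5}$$

The corrections must thus compete with the classical curvature at a point that has no short loops.

Suppose that the fields vary on scales $r\ge e^B/\Lambda$ in the region $\ell\ge\delta$. Power counting gives $\mathcal T=O(e^{-8B})$ there, and (5.5) forces $e^B=O(1)$. Such solutions cannot be parametrically controlled, whatever the fluxes, the total variation of $A$ and $B$, or the tuning of $V$.

Only the metric on the support of $f$ was used. The conclusion therefore also applies to cusps that are Dehn filled outside this support.

## 6 Conclusions

We have shown that, in a controlled limit, Casimir energy cannot lower the slope of the M-theory potential below its classical bound unless $V$ is negligible compared with $\mathcal E$. By (5.1), a parametrically controlled quasi-dS family on a smooth manifold must have both $V\ll\mathcal E$ and $|3V_R+V_4-V_7|\ll\mathcal E$. We have not excluded every such family. Nearly Ricci-flat geometries and tuned cancellations beyond those treated in Section 5 remain open.

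The threshold $\mathcal L_0$ comes from compactness, and we have not computed it. Our result is therefore compatible with the saddles of [6, 7], whose shortest cycles are a few Planck lengths long.

Singular sources also lie outside our setting. The recent model of [9] uses OM5 planes, an $E_8$ wall and a near cancellation, and claims numerical control. Its reference potential has only finitely many dS minima [10]. It would be interesting to see whether the deformation (4.2) extends to such sources.

## A Thin parts and numerical bounds for hyperbolic manifolds

Let $M$ be hyperbolic of unit radius, with $n\ge3$ and Margulis constant $\mu_n$.

**The volume of the thin part.** In a Margulis tube, use arclength along the core and transverse coordinates $x$, with $|x|$ the hyperbolic sine of the distance to the core. The volume form is Euclidean in these coordinates. For each power of the core, $\sinh^2(\ell_\gamma/2)$ is a non-negative constant plus a non-negative quadratic form in $x$ [1, Section 5.1].

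Dilating $x$ by $\sinh(\mu_n/2)/\sinh(\delta/2)\ge\mu_n/\delta$ therefore maps $\{\ell<\delta\}$ into $\{\ell<\mu_n\}$. Hence

$$\mathrm{vol}\{\ell<\delta\}\le(\delta/\mu_n)^{n-1}\,\mathrm{vol}(M).\tag{A.1}$$

In a cusp, rescaling the height in the upper half-space gives the same bound. A related estimate for pinched curvature appears in [18].

**A pointwise bound on the scalar Casimir energy.** Let $v$ be an external unit vector. The operator $\partial_v(-\Delta)^{-1}\partial_v^\dagger$ lies between $0$ and $1$, both on $\mathbb R^d\times M$ and on $\mathbb R^d\times\mathbb H^n$. Restrict both operators to the eleven-dimensional ball of radius $\ell(z)/2$ around $z$.

Their difference has norm at most one, and its kernel is harmonic in each variable. Two $v$-derivatives of the external heat kernel at Schwinger time $t$ give a factor $1/(2t)$. The value of the kernel at $(z,z)$ is therefore the winding Casimir density $\rho_{\rm w}(z)$ of [1].

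In non-positive curvature, a harmonic function on a simply connected ball $B$ of radius $a$ obeys $f(z)^2\le(b_{11}a^{11})^{-1}\int_Bf^2$ at the centre [19]. Here $b_{11}=64\pi^5/10395$ is the volume of the Euclidean unit ball. Applying this bound in both variables gives

$$\rho_{\rm w}(z)\le\frac{2^{11}}{b_{11}\,\ell(z)^{11}}<\frac{1087}{\ell(z)^{11}} .$$

By (A.1), the volume fraction of $\{\ell<\delta\}$ is at most $(\delta/\mu_n)^2$ for all $\delta$. The mean of $\ell^{-11}$ is therefore at most $\frac{11}9\mu_n^{-2}\,\mathrm{sys}^{-9}$.

The control parameter of [1] is $H_n=\min(1,\mathrm{sys})\,A_{\rm Cas}^{1/9}$, where $A_{\rm Cas}$ is the mean scalar Casimir density in the flat-space approximation. Its identity contribution is below $10^{-4}$ [1]. We conclude that

$$H_n\le\big(1329\,\mu_n^{-2}\big)^{1/9}.$$

With the Margulis constants used in [1], this gives:

| $n$ | $\mu_n$ | bound in [1] | present bound |
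|---|---|---|---|
| 4 | $\sqrt3/(9\pi)$ | 5.3 | 4.2 |
| 5 | $\sqrt3/(9\pi)$ | 8.4 | 4.2 |
| 6 | $4/(81\pi^2)$ | 89.6 | 7.3 |
| 7 | $1/(216\pi^2)$ | 1571 | 12.3 |

For $n=3$ our estimate is 3.7, so the value 2.8 of [1] remains better.
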